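# Density of automorphic points without the infinite fern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellmann, Margerin and Schraen proved that the Zariski closure of the automorphic points in a polarized Galois deformation space is a union of irreducible components. We give a short proof that uses no eigenvarieties, $(\varphi,\Gamma)$-modules or local models. It compares the growth of completed cohomology with the growth of a mod $p$ Hecke eigenspace. The latter is bounded using the Artin–Rees lemma and a dimension estimate for pencils of nilpotent matrices.

## 1. Introduction

Fix $n\ge1$ and an odd prime $p$. Let $F$ be an imaginary CM field, unramified at all finite places over its maximal totally real subfield $F^+$. Put
$$d=[F^+:\mathbb Q],\qquad N=\frac{n(n-1)}2,\qquad \Delta=d\,\frac{n(n+1)}2,$$
so that $\Delta+dN=dn^2$. Assume that $d$ is even if $n\equiv2\pmod 4$. Let $S$ be a finite set of finite places of $F^+$, all split in $F$, containing those above $p$. Let $L/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. Normalize $\operatorname{val}(\varpi)=1$.

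Let $\bar\rho:G_{F,S}\to \mathrm{GL}_n(\mathbb F)$ be absolutely irreducible and *polarized*, meaning that $\bar\rho^{\vee,c}\cong\bar\rho\otimes\chi_{\rm cyc}^{n-1}$. Let $R$ be its universal polarized deformation ring and $\mathcal X$ the rigid generic fibre of $\operatorname{Spf}R$. Fix $\overline{\mathbb Q}_p\cong\mathbb C$. A point of $\mathcal X$ is *automorphic* if it is attached to a regular algebraic, conjugate self-dual, cuspidal representation $\pi$ of $\mathrm{GL}_n(\mathbb A_F)$. Zariski closures are taken in the rigid analytic sense.

**Theorem 1.** *Suppose that $\bar\rho|_{G_{F(\zeta_{p^\infty})}}$ is absolutely irreducible. Then the Zariski closure of the automorphic points is a union of irreducible components of $\mathcal X$, each of dimension $\Delta$. The automorphic points with $\pi$ unramified at $p$ have the same closure.*

This contains the main theorem of Hellmann, Margerin and Schraen [HMS, Theorem 1.2]. They assume that $\bar\rho(G_{F(\zeta_p)})$ is adequate. An adequate group is absolutely irreducible and has no quotient of order $p$, so it equals $\bar\rho(G_{F(\zeta_{p^\infty})})$ and our hypothesis holds. They also assume that an automorphic point unramified at $p$ exists, which here only ensures that the union is nonempty. Our proof also gives their version at fixed tame level [HMS, Theorem 4.1].

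### Previous results

Gouvêa–Mazur [GM] introduced the infinite fern to prove density of modular points, and Böckle [Bö] extended their result. Chenevier [Ch] treated polarized representations of dimension three. We know of two proofs for general $n$.

* The proof in [HMS] uses patched eigenvarieties, the local model of the trianguline variety and the existence of companion points [BHS], and a theorem on intersections of Borel subalgebras.
* Hernandez–Schraen [HS] avoid companion points and remove the Taylor–Wiles hypotheses, for $p$ unramified in $F^+$. They allow reducible $\bar\rho$, which we do not treat. They still use eigenvarieties, the local model, and a refinement of the theorem on Borel subalgebras.

### What is new

Our proof uses none of the tools just listed. Its only input from $p$-adic Hodge theory in families is Sen's theorem that Hodge–Tate weights vary analytically. Like both earlier proofs, it quotes the vanishing of an adjoint Selmer group. We need this only for the *upper* bound $\Delta$ on the dimension of $\mathcal X$ at an automorphic point. The lower bound, which is what the fern was used for, is proved here in three steps.

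1. Completed homology $M$ is free over the Iwasawa algebra of a group of dimension $dn^2$. The centre of the enveloping algebra acts on it through analytic functions on $\mathcal X$.
2. This confines the characteristic variety of $M/\mathfrak m_RM$ to a variety of chains of nilpotent pencils, which has dimension at most $dN$.
3. Counting lengths shows that every component of the support of $M$ has relative dimension at least $dn^2-dN=\Delta$ over $\mathcal O$.

The action of the centre in step 1 is due to Dospinescu–Paškūnas–Schraen [DPS]. The principle of step 3 appears in [Em, GN]. The idea of taking symbols of central elements at radii tending to $1$ is due to Sorgdrager, who carried out step 2 for $n=2$ ([So1, So2]; see also the account in [DLLM]). The isotropy argument of §2 is modelled on the global nilpotent cone [Lau, Gi]. We prove everything we need from these circles of ideas. To our knowledge, step 2 for general $n$ (Theorem 4.1(a)) and the resulting proof of Theorem 1 are new.

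Sections 2–4 are purely local. All arithmetic inputs are stated in §5.

## 2. Pencils of nilpotent matrices

Let $k$ be a finitely generated field over $\overline{\mathbb F}_p$. Derivations and differentials are relative to $\overline{\mathbb F}_p$. Since that field is perfect, $\dim_k\operatorname{Der}(k)=\operatorname{trdeg}k$.

Let $X\in M_n(k)$ be nilpotent. The space $[M_n(k),X]$ carries the nondegenerate alternating form
$$([A,X],[A',X])\mapsto\operatorname{tr}(X[A,A']).$$
Write $2r(X)$ for its dimension. We use the classical fact that the variety of complete flags stable under $X$ has dimension $N-r(X)$ [Sp].

Choose $g\in \mathrm{GL}_n(k)$ such that $u=g^{-1}Xg$ is strictly upper triangular, and define the one-form
$$\theta_X=\operatorname{tr}(X\,\mathrm dg\,g^{-1}).$$
This expression is unchanged when $g$ is multiplied on the right by an upper triangular matrix or by a permutation matrix. By the Bruhat decomposition of $g^{-1}g'$, any other choice $g'$ therefore gives the same form. With $\alpha=g^{-1}\mathrm dg$ we have
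$$\mathrm d\theta_X=\operatorname{tr}(\mathrm du\wedge\alpha-u\,\alpha\wedge\alpha).\tag{1}$$

If $u$ is in Jordan form, then $\mathrm du=0$ and $\partial X=[\partial g\,g^{-1},X]$ for every derivation $\partial$. So $-\mathrm d\theta_X$ is the pullback of the alternating form above under $\partial\mapsto\partial X$. For a subspace $V\subset\operatorname{Der}(k)$, put $VX=\{\partial X:\partial\in V\}$. We conclude:
$$\text{if }\mathrm d\theta_X\text{ vanishes on }V\times V,\text{ then }\dim VX\le r(X).\tag{2}$$

**Lemma 2.1.** *Suppose that $Y+tX\in M_n(k[t])$ is nilpotent and $VY=0$. Then $\dim VX\le N+r(X)-r(Y)$.*

*Proof.* We can put $Y$ in Jordan form by conjugating over the field generated by its entries. This field is killed by $V$, so we may assume that $Y$ has entries in $\mathbb F_p$.

Put $\Phi=Y+tX$, and form $\theta_\Phi$ over $k(t)$ with $\mathrm dt=0$. Since $k[t]$ is a principal ideal domain, we can choose the triangularizing matrix $g$ in $\mathrm{GL}_n(k[t])$. So $\theta_\Phi$ is a polynomial in $t$ with constant term $\theta_Y$. Likewise $t^{-1}\theta_\Phi=\theta_{X+t^{-1}Y}$ is a polynomial in $t^{-1}$ with constant term $\theta_X$. Hence
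$$\theta_\Phi=\theta_Y+t\,\theta_X.\tag{3}$$

The flag given by $g(0)$ is stable under $Y$. It is therefore defined over a subfield $k_1\subset k$ of transcendence degree at most $N-r(Y)$. Multiplying $g$ on the right by an upper triangular matrix over $k$, we may assume $g(0)\in \mathrm{GL}_n(k_1)$.

The subspace $V'\subset V$ of derivations killing $k_1$ has codimension at most $N-r(Y)$. For $\partial\in V'$, both $\partial g$ and $\partial(g^{-1}\Phi g)$ are divisible by $t$. By (1), the values of $\mathrm d\theta_\Phi$ on $V'\times V'$ are divisible by $t^2$. By (3), $\mathrm d\theta_X$ vanishes on $V'\times V'$. So $\dim V'X\le r(X)$ by (2). ∎

Write $Y^{(q)}$ for the matrix obtained by raising each entry of $Y$ to the power $q$.

**Proposition 2.2.** *Let $q>1$ be a power of $p$. Consider tuples $(Y_0,\dots,Y_m)$ of $n\times n$ matrices over $\overline{\mathbb F}_p$ such that $Y_m=Y_0^{(q)}$ and, for each $j<m$, every linear combination of $Y_j$ and $Y_{j+1}$ is nilpotent. They form a variety of dimension at most $mN$.*

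*Proof.* Let $k$ be the function field of an irreducible component. Let $V_j\subset\operatorname{Der}(k)$ consist of the derivations killing $Y_j,\dots,Y_m$. Then $V_0=0$. Also $V_m=\operatorname{Der}(k)$, because the entries of $Y_m$ are $p$-th powers. Lemma 2.1 gives
$$\dim V_{j+1}/V_j=\dim V_{j+1}Y_j\le N+r(Y_j)-r(Y_{j+1}).$$
Sum over $j$ and use $r(Y_m)=r(Y_0)$. ∎

## 3. The Iwasawa algebra and the Capelli elements

Let $F_v$, for $v\mid p$, be the completions of $F^+$. Assume that $L$ contains the images of all their embeddings in $\overline{\mathbb Q}_p$. Fix one embedding $F_v\subset L$ for each $v$, and put $K_0=\prod_{v\mid p}\mathrm{GL}_n(\mathcal O_{F_v})$.

### Coordinates and weights

Fix $v$, which we mostly omit from the notation. Let $e$ and $f$ be the ramification index and residue degree of $F_v$, and let $\varpi_v$ be a uniformizer. Let $\xi_1,\dots,\xi_f$ lift an $\mathbb F_p$-basis of the residue field. The elements $\xi_i\varpi_v^{-j}$, for $0\le j<e$, form a $\mathbb Z_p$-basis of a fractional ideal. Let $(\eta_{ij})$ be the dual basis for the trace form. For each of the $n^2$ matrix units $\kappa$, put
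$$g_{ij\kappa}=\exp(p^{a_0}\eta_{ij}\kappa)\in \mathrm{GL}_n(F_v),$$
where $a_0$ is a large integer chosen below. Give $g_{ij\kappa}$ the *weight* $w(j)$, where
$$w(j+ek)=p^k\lfloor Cp^{j/e}\rfloor\qquad(0\le j<e,\ k\ge0).$$
Choose $C\ge 1$ so large that the differences $w(m+1)-w(m)$ are positive and strictly increasing. This is possible: since $w(m+e)=pw(m)$, only finitely many strict inequalities are involved, and they hold for the sequence $p^{m/e}$.

Letting $v$ vary, we obtain elements $g_1,\dots,g_{dn^2}$ with weights $w_1,\dots,w_{dn^2}$. For large $a_0$ they form an ordered basis of a uniform pro-$p$ group $K\subset K_0$, which is a product of principal congruence subgroups. Put $W=\max w_i$. Take $a_0$ so large that every commutator in $K$ is a $p^{2W}$-th power in $K$.

Put $b_i=g_i-1$. Every element of $\Lambda=\mathcal O[[K]]$ is uniquely a series $\sum c_\alpha b^\alpha$ in ordered monomials, with $c_\alpha\in\mathcal O$. Write $|\alpha|=\sum w_i\alpha_i$ for the weight of $b^\alpha$. For $0<\delta\le1$ put
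$$\nu_\delta\Big(\sum c_\alpha b^\alpha\Big)=\min_\alpha\big(\operatorname{val}c_\alpha+\delta|\alpha|\big).$$
The completion $D$ of $\Lambda[1/p]$ for the family of all $\nu_\delta$ is the algebra of locally $\mathbb Q_p$-analytic distributions on $K$ [ST, §4].

**Lemma 3.1.** *Each $\nu_\delta$ is a valuation on $D$. Its graded ring is the commutative ring $\mathbb F[\epsilon^{\pm1},B_1,\dots,B_{dn^2}]$, where $\epsilon$ and $B_i$ are the symbols of $\varpi$ and $b_i$.*

*Proof.* Let $J$ be the maximal ideal of $\mathbb Z_p[[K]]$. Then $J^k$ is the closed span of the $p^ib^\alpha$ with $i+\sum\alpha_j\ge k$ [DDMS, Chapter 7]. Also $g^{p^k}-1\in J^{k+1}$ for $g\in K$. Hence $b_ib_j-b_jb_i\in J^{2W+1}$, and
$$\nu_\delta(b_ib_j-b_jb_i)\ge\delta(w_i+w_j)+\delta.$$
Assign to a scalar multiple of a word in the $b_i$ the value $\operatorname{val}(\text{scalar})+\delta\cdot(\text{weight})$. Swapping two adjacent letters changes it by a convergent sum of such terms, whose values are larger by at least $\delta$. Iterating gives $\nu_\delta(b^\alpha b^\beta-b^{\alpha+\beta})>\delta|\alpha+\beta|$, which proves the lemma. ∎

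The ideals $\Lambda_l=\{\lambda\in\Lambda:\nu_1(\lambda)\ge l\}$ thus form a complete filtration with graded ring $\mathbb F[\epsilon,B]$, and $\Lambda_1$ is the maximal ideal. A complete filtered ring with noetherian graded ring is noetherian and has noetherian Rees ring [LvO, Chapter II, §2.2]. This gives the following form of the Artin–Rees lemma.

**Lemma 3.2.** *Let $H$ be a finitely generated, $\varpi$-torsion-free module over a polynomial ring $\Lambda[X_1,\dots,X_s]$. Filter it either by $H_l=\Lambda_lH$ or by $H_l=(X_1,\dots,X_s)^lH$. Then there is an integer $c\ge1$ such that, for all $l\ge0$,*
$$H\cap\sum_{j\ge1}\varpi^{-j}H_{l+cj}\subset H_{l+1}.$$

*Proof.* In both cases $\bigoplus H_l$ is finitely generated over a noetherian Rees ring. So is its submodule $\bigoplus(H_l\cap\varpi H)$. If $c$ exceeds the degrees of its generators, then $H_{l+c}\cap\varpi H\subset\varpi H_{l+1}$ for all $l\ge 0$.

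Suppose that $\sum_{j=1}^k\varpi^{-j}y_j\in H$ with $y_j\in H_{l+cj}$. Then $y_k\in\varpi H$, so $\varpi^{-1}y_k\in H_{l+c(k-1)+1}$. If $k=1$ we are done. Otherwise absorb $\varpi^{-1}y_k$ into $y_{k-1}$ and use induction on $k$. ∎

### The Capelli elements and their symbols

For each $v$ define a matrix with entries in $D$:
$$E=p^{-a_0}\sum_{i,j,\kappa}\xi_i\varpi_v^{-j}\log(1+b_{ij\kappa})\,\kappa .$$
Let $W_\lambda$ be the irreducible algebraic representation of $\prod_v\prod_{\tau:F_v\to L}\mathrm{GL}_n$ of highest weight $\lambda=(\lambda_{\tau,i})$. It is a representation of $K_0$ and a $D$-module.

By duality of the bases, $\sum_{i,j}\xi_i\varpi_v^{-j}\tau(\eta_{ij})$ equals $1$ for the chosen embedding $\tau$ of $F_v$, and $0$ for the others. So the entries of $E$ act on $W_\lambda$ as the matrix units of the chosen factor $\mathfrak{gl}_n$. Define $z_{v,r}\in D$ by the column determinant
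$$\operatorname{cdet}\big(E+\operatorname{diag}(T+n-1,\dots,T+1,T)\big)=T^n+\sum_{r=1}^nz_{v,r}T^{n-r}.$$
By Capelli's classical theorem, this polynomial acts on $W_\lambda$ as the scalar
$$\prod_{i=1}^n(T+\lambda_{\tau,i}+n-i).\tag{4}$$

Write $\det(T+X)=\sum\sigma_r(X)T^{n-r}$. Let $B_{ij}=\sum_\kappa B_{ij\kappa}\kappa$, and define matrices over $\mathbb F[B]$ by
$$Y_{j+ek}=\sum_{i=1}^f\bar\xi_i\,B_{ij}^{(p^k)}\qquad(0\le j<e,\ k\ge0).$$
Put $\gamma=\operatorname{val}\varpi_v$ and $\delta_m=\gamma/(w(m+1)-w(m))$. Note that $\delta_m\to0$.

**Lemma 3.3.** *For large $m$, the symbol of $z_{v,r}$ for $\nu_{\delta_m}$ is*
$$\epsilon^{-rm'}\sigma_r\big(uY_m+u'\epsilon^{-\gamma}Y_{m+1}\big),$$
*for some integer $m'\ge m$ and some $u,u'\in\mathbb F^\times$.*

*Proof.* In $\log(1+b)=\sum\pm b^k/k$, a term with $k$ not a power of $p$ has larger valuation than the term indexed by the $p$-part of $k$. So we can ignore it.

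The remaining terms in an entry of $p^{a_0}E$ are $\pm\xi_i\varpi_v^{-j}p^{-k}b_{ij\kappa}^{p^k}$. Such a term has valuation $\delta_mw(j+ek)-\gamma(j+ek)$. By strict convexity of $w$, this is minimal exactly when $j+ek\in\{m,m+1\}$. The minimum is $-\gamma m+O(1)$, since $\delta_mw(m)$ is periodic in $m$.

So for large $m$ all entries of $E$ have the same negative valuation. Their symbols form the matrix $\epsilon^{-m'}(uY_m+u'\epsilon^{-\gamma}Y_{m+1})$, with $m'=\gamma m+a_0\operatorname{val}p$.

The element $z_{v,r}$ is a noncommutative polynomial in these entries with integer coefficients. Its part of degree $r$ lifts $\sigma_r$, and so contributes the stated expression, which is nonzero. Its terms of lower degree have larger valuation. ∎

## 4. Modules on which the centre acts analytically

In this section $(R,\mathfrak m)$ is any quotient of $\mathcal O[[x_1,\dots,x_s]]$. Its generic fibre $\mathcal X$ is closed in the open unit polydisc. Let $\mathcal H\subset L[[x_1,\dots,x_s]]$ be the ring of series converging on that polydisc. For a prime $\mathfrak q$ of $R$ not containing $\varpi$, let $\mathcal X_{\mathfrak q}$ be the generic fibre of $R/\mathfrak q$. It is irreducible, and those $\mathcal X_{\mathfrak q}$ with $\mathfrak q$ minimal are the irreducible components of $\mathcal X$ [Co, Theorem 2.3.1].

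Let $M=\Lambda^h$ be equipped with an $\mathcal O$-algebra map $R\to\operatorname{End}_\Lambda M$. Put $M_D=D^h$, and extend $\nu_\delta$ to $M_D$ by taking the minimum over coordinates. Since $M/\Lambda_1M$ has length $h$, we have $\mathfrak m^hM\subset\Lambda_1M$, and therefore
$$\mathfrak m^{hl}M\subset\Lambda_lM.\tag{5}$$
Also $\nu_\delta\ge\delta\nu_1$ on $M$. So for $\varphi\in\mathcal H$ and $y\in M$, the elements $\varphi'y$ converge in $M_D$ as $\varphi'$ runs through the polynomial truncations of $\varphi$. Call the limit $\varphi y$.

**Theorem 4.1.** *Suppose that for each $v$ and $r$ there is $\varphi_{v,r}\in\mathcal H$ with $z_{v,r}y=\varphi_{v,r}y$ for all $y\in M$. Then:*

*(a) $\dim_{\mathbb F}M/(\mathfrak mM+\Lambda_lM)=O(l^{dN})$.*

*(b) Every prime $\mathfrak q$ minimal over $\operatorname{Ann}_RM$ satisfies $\varpi\notin\mathfrak q$ and $\dim R/\mathfrak q\ge1+\Delta$.*

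*(c) If equality holds in (b), then every $\varphi\in\mathcal H$ with $\varphi M=0$ vanishes on $\mathcal X_{\mathfrak q}$.*

We will use the following observation twice. Call $y\in M_D$ *$l$-small* for $\delta$ if $\nu_\delta(y)\ge\delta l$ and its coefficients of weight $l$ lie in $\varpi\mathcal O$. This is an open condition. If $y\in M[1/p]$ is $l$-small for some $\delta\le1/c$, then grouping its terms by the valuation of their coefficients gives
$$y\in\varpi M+\Lambda_{l+1}M+\sum_{j\ge1}\varpi^{-j}\Lambda_{l+cj}M.\tag{6}$$

### Proof of (a)

Put $\overline M=M/\mathfrak mM$, filtered by the submodules $\Lambda_l\overline M$. Then $\operatorname{gr}\overline M$ is a finitely generated graded $\mathbb F[B]$-module, generated in degree $0$. It suffices to show that its support has dimension at most $dN$. Fix $z=z_{v,r}$ and $\varphi=\varphi_{v,r}$.

*Step 1: enlarge $M$ so that $\varphi$ becomes bounded.* Let $\mathfrak a=(x_1,\dots,x_s)$. Let $c_1$ be the constant of Lemma 3.2 for the filtration $\mathfrak a^lM$, and put
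$$M^+=\sum_{j\ge0}\varpi^{-j}\mathfrak a^{c_1j}M\subset M[1/p].$$
By that lemma with $l=0$, the projection $M\to\overline M$ extends to a $\Lambda$-linear map $\operatorname{pr}:M^+\to\overline M$ that kills the summands with $j\ge1$. Since $\varphi$ converges on the open polydisc, there is $j_0$ such that
$$\varpi^{j_0}\varphi'M\subset\varpi M^+\quad\text{for every truncation }\varphi'\text{ of }\varphi.\tag{7}$$
The module $M^+$ is finitely generated over a polynomial ring over $\Lambda$, whose variables act as $x^\beta/\varpi$ for the monomials $x^\beta$ of degree $c_1$. Let $c_2$ be the constant of Lemma 3.2 for the filtration $\Lambda_lM^+$.

*Step 2: if $\delta\le1/c_2$ and $z$ has $\nu_\delta$-symbol $\sum_j\epsilon^{-j}Q_j(B)$, then $Q_j$ kills $\operatorname{gr}\overline M$ for every $j\ge j_0$.*

We may assume $Q_j\neq0$. It is homogeneous of weight $l$, where $\delta l=j+\nu_\delta(z)$. Lift it to an $\mathcal O$-linear combination $Q$ of monomials $b^\alpha$ of weight $l$.

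Let $y$ be a basis vector of $M$. Then $(\varpi^jz-Q)y$ is $l$-small. Since $zy=\varphi y$, the element
$$y'=(\varpi^j\varphi'-Q)y$$
is also $l$-small for a sufficiently long truncation $\varphi'$. By (7), $y'\in M^+$. By (6) and Lemma 3.2, it follows that $y'\in\varpi M+\Lambda_{l+1}M^+$.

Now apply $\operatorname{pr}$, which kills $\varpi M^+$. Using (7) again, we get $Q\operatorname{pr}(y)\in\Lambda_{l+1}\overline M$. So $Q_j$ kills the generators of $\operatorname{gr}\overline M$, as required.

*Step 3: the support.* Apply Step 2 with $\delta=\delta_m$, using Lemma 3.3. For all large $m$ and all $r\geq 1$, every coefficient of the polynomial $\sigma_r(Y_m+tY_{m+1})$ in $t$ kills $\operatorname{gr}\overline M$. So at an $\overline{\mathbb F}_p$-point of the support, all linear combinations of $Y_m$ and $Y_{m+1}$ are nilpotent.

Moreover $Y_{m+ef}=Y_m^{(p^f)}$. For a fixed large multiple $m$ of $e$, the tuple $(Y_m,\dots,Y_{m+ef})$ therefore lies in the variety of Proposition 2.2, which has dimension at most $efN$. This tuple determines the matrices $B_{ij}$. Indeed,
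$$Y_{j+ek}^{(p^{-k})}=\sum_i\bar\xi_i^{\,p^{-k}}B_{ij},$$
and the Moore matrix $(\bar\xi_i^{\,p^{-k}})$ is invertible when $k$ runs over $f$ consecutive integers. Taking all $v$ together, the support maps injectively to a variety of dimension at most $\sum_v[F_v:\mathbb Q_p]N=dN$. ∎

### Proof of (b)

The prime $\mathfrak q$ is associated to $R/\operatorname{Ann}M$. So there is $a\in R$ such that $M'=aM$ is nonzero and killed by $\mathfrak q$. The module $M'$ is both a submodule and a quotient of $M$. In particular $\varpi\notin\mathfrak q$.

**Claim.** *If an ideal $I\subset\mathfrak m$ is generated by at most $\Delta$ elements, then no power of $\mathfrak m$ kills $M'/IM'$.*

Suppose otherwise, and put $H=M'/\Lambda_lM'$. By (a), $H/\mathfrak mH$ has length $O(l^{dN})$. So does $H/IH$, since it is killed by a power of $\mathfrak m$ independent of $l$. By (5), $I^{hl}$ kills $H$. There are $O(l^\Delta)$ monomials of degree less than $hl$ in the generators of $I$. Filtering $H$ by powers of $I$ therefore gives
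$$\operatorname{length}H=O(l^{\Delta+dN})=O(l^{dn^2}).$$

On the other hand, choose $0\ne y\in M'$. Since $\nu_1$ is a valuation, the image of $\Lambda y$ in $M/\Lambda_lM$ is isomorphic to $\Lambda/\Lambda_{l-\nu_1(y)}$. This is a subquotient of $H$. Its length grows like $l^{dn^2+1}$, because $\operatorname{gr}\Lambda$ is a polynomial ring in $dn^2+1$ variables. This contradiction proves the Claim.

If $\dim R/\mathfrak q\le\Delta$, a system of parameters of $R/\mathfrak q$ would contradict the Claim. ∎

### Proof of (c)

*Step 1: $\varphi(x)=0$ at every point $x\in\mathcal X$ with $M\otimes_Rk(x)\ne0$.*

Let $H$ be the $\mathcal O_{k(x)}$-span of the image of $M$ in $M\otimes_Rk(x)$. It is nonzero, $\varpi$-torsion-free and finitely generated over $\Lambda$. Let $c$ be the constant of Lemma 3.2 for the filtration $\Lambda_lH$.

Suppose $\varphi(x)\ne0$, and rescale $\varphi$ so that $|\varphi(x)|\ge1$. Let $y\in M$. For a sufficiently long truncation $\varphi'$ we have $|\varphi'(x)|\ge1$, and $\varphi'y$ is $0$-small for $\delta=1/c$, because $\varphi y=0$. Apply (6) to $\varphi'y$, map to $H[1/p]$, and divide by $\varphi'(x)$. The image of $y$ then lies in
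$$\Lambda_1H+\sum_{j\ge1}\varpi^{-j}\Lambda_{cj}H,$$
and hence in $\Lambda_1H$ by Lemma 3.2. Thus $H=\Lambda_1H$, contradicting Nakayama's lemma.

*Step 2: there are enough such points.* Choose $t_1,\dots,t_\Delta\in\mathfrak m$ so that $\varpi,t_1,\dots,t_\Delta$ is a system of parameters of $R/\mathfrak q$. They define a finite map $t$ from $\mathcal X_{\mathfrak q}$ to the open unit polydisc of dimension $\Delta$.

Let $u\in(\varpi\mathcal O)^\Delta$ and $I=(t_1-u_1,\dots,t_\Delta-u_\Delta)$. The ideal $\mathfrak q+I+(\varpi)$ is $\mathfrak m$-primary. By the Claim, no power of $\varpi$ kills the finitely generated $\Lambda$-module $M'/IM'$. So $(M'/IM')[1/p]$ is a nonzero module over the artinian ring $(R/(\mathfrak q+I))[1/p]$. It therefore has a nonzero fibre at some $x\in\mathcal X_{\mathfrak q}$ with $t(x)=u$. As $M'$ is a quotient of $M$, Step 1 gives $\varphi(x)=0$.

The image under $t$ of the zero locus of $\varphi$ in $\mathcal X_{\mathfrak q}$ is thus a closed analytic set containing $(\varpi\mathcal O)^\Delta$. Hence it is the whole polydisc. So this zero locus has dimension $\Delta$, and it equals the irreducible space $\mathcal X_{\mathfrak q}$. ∎

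## 5. Proof of Theorem 1

We return to the deformation ring $R$ and choose a presentation as in §4. Since the open polydisc is a Stein space, every analytic function on $\mathcal X$ lifts to $\mathcal H$, and every closed analytic subset of $\mathcal X$ is cut out by elements of $\mathcal H$. We may enlarge $L$ as in §3: the projection from a finite base change maps Zariski closures onto Zariski closures and components onto components.

Let $G/F^+$ be a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places. It exists by the parity assumption. Choosing a place of $F$ above each $v\in S$ identifies $G(F_v)$ with $\mathrm{GL}_n(F_v)$, and lets us restrict representations of $G_{F,S}$ to $G_{F_v}$. For a tame level $U^p$ that is hyperspecial outside $S$, put
$$\mathcal Y=G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p.$$
The group $K_0$ acts on $\mathcal Y$ by $k\cdot y=yk^{-1}$, with finitely many orbits and finite stabilizers. A *form* of weight $\lambda$ and level $K'$, where $K'\subset K_0$ is open, is a $K'$-equivariant function $\mathcal Y\to W_\lambda\otimes_L\overline{\mathbb Q}_p$.

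### The arithmetic inputs

**(A) Galois representations** [Th1, §6]. Each space of forms is spanned by eigenforms for the Hecke operators at the split places outside $S$. An eigenform of weight $\lambda$ has an associated semisimple polarized representation of $G_{F,S}$, whose Frobenius polynomials at those places are given by the Hecke eigenvalues. It is de Rham above $p$, with $\tau$-Hodge–Tate weights $\lambda_{\tau,i}+n-i$.

**(B) Base change** [Lab, Corollaire 5.3, Théorèmes 5.4 and 5.9]. A point of $\mathcal X$ is automorphic if and only if it comes from an eigenform for some $U^p$ and $K'$. If $K'=K_0$, the corresponding $\pi$ is unramified at $p$.

**(C) The Sen polynomial** [Sen, BC]. For each $\tau:F_v\to L$ with $v\mid p$, there is a monic polynomial of degree $n$ in $\mathcal O(\mathcal X)[T]$ with the following property. At each point that is Hodge–Tate at $v$, with $\tau$-weights $h_1,\dots,h_n$, it specializes to $\prod_i(T+h_i)$.

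**(D) The adjoint Selmer group** [Th2]. If $x$ is automorphic and $\rho_x|_{G_{F(\zeta_{p^\infty})}}$ is irreducible, then $H^1_f(F^+,\operatorname{ad}\rho_x)=0$.

We use (D) only through its standard consequence
$$\dim R_{\mathfrak p_x}\le\Delta\qquad\text{for automorphic }x,\tag{8}$$
where $\mathfrak p_x$ is the prime of $R$ given by $x$. Indeed, by (D), the tangent space $H^1(G_{F^+,S},\operatorname{ad}\rho_x)$ injects into
$$\bigoplus_{v\in S}H^1(F_v,\operatorname{ad}\rho_x)/H^1_f(F_v,\operatorname{ad}\rho_x).$$
Local–global compatibility and the genericity of $\pi$ give $H^2(F_v,\operatorname{ad}\rho_x)=0$; see [Al]. By the local Euler characteristic formula and the Bloch–Kato formula for $\dim H^1_f$, the summand at $v$ has dimension $[F_v:\mathbb Q_p](n^2-N)$ if $v\mid p$, and $0$ otherwise. These dimensions add up to $\Delta$. In the adequate case with $\zeta_p\notin F$, (8) is also given by [Al, Theorem C], the result used in [HMS].

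### Completed homology

Fix $U^p$, and let $\widetilde M$ be the module of $\mathcal O$-valued measures on $\mathcal Y$. The torsion-free group $K$ acts freely on $\mathcal Y$. So $\widetilde M$ is finite free over $\Lambda$, and $\widetilde M_D$ is the space of locally analytic distributions on $\mathcal Y$. By integration, each form $\psi$ defines a continuous map on $\widetilde M_D$. This map is $D$-linear when $\psi$ has level $K_0$.

**Lemma 5.1.** *An element of $\widetilde M_D$ killed by all eigenforms of level $K_0$ is zero.*

*Proof.* The group $K_0$ is open and closed in $\prod_vM_n(\mathcal O_{F_v})\cong\mathbb Z_p^{dn^2}$. By Amice's theorem on Mahler expansions [Am], polynomials are dense in the locally analytic functions on $K_0$. By averaging over the finite group $\Gamma$, the $\Gamma$-invariant polynomials are dense in the locally analytic functions on an orbit $K_0/\Gamma$ of $\mathcal Y$.

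The translates of such a polynomial span a finite-dimensional algebraic representation. So its extension by zero to $\mathcal Y$ is a linear combination of coordinates of forms of level $K_0$. These forms are spanned by eigenforms. ∎

Let $\mathbb T\subset\operatorname{End}_\Lambda\widetilde M$ be the closed $\mathcal O$-algebra generated by the Hecke operators in (A). It is commutative and profinite, hence a product of local rings. Let $\mathbb T_{\bar\rho}$ be the factor belonging to $\bar\rho$, taken to be zero if there is none. Let $M$ be the corresponding summand of $\widetilde M$. It is free over $\Lambda$, since $\Lambda$ is local.

The eigenforms that are nonzero on $M$ are those whose Galois representation lifts $\bar\rho$. Let $\mathcal A\subset\mathcal X(\overline{\mathbb Q}_p)$ be the set of points they define. Let $\mathcal A_0\subset\mathcal A$ be the subset coming from level $K_0$.

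By Lemma 5.1, $\mathbb T_{\bar\rho}$ embeds in $\prod_{x\in\mathcal A}\overline{\mathbb Q}_p$. By the theorems of Carayol and Chebotarev, $R$ is topologically generated by the coefficients of the Frobenius polynomials at split places. So the compact rings $R$ and $\mathbb T_{\bar\rho}$ have the same image in this product, and $R$ acts on $M$. If $\psi$ is an eigenform defining $x\in\mathcal A$, then
$$\psi(\varphi y)=\varphi(x)\psi(y)\qquad(y\in M)\tag{9}$$
for $\varphi\in R$, and by continuity also for $\varphi\in\mathcal H$. Together with Lemma 5.1, this gives
$$\operatorname{Ann}_RM=\bigcap_{x\in\mathcal A}\mathfrak p_x=\bigcap_{x\in\mathcal A_0}\mathfrak p_x.\tag{10}$$

Let $\varphi_{v,r}\in\mathcal H$ lift the coefficient of $T^{n-r}$ in the Sen polynomial (C) for the chosen embedding of $F_v$. By (4), (A) and (9), every eigenform of level $K_0$ kills $z_{v,r}y-\varphi_{v,r}y$ for $y\in M$. This element is zero by Lemma 5.1. **So Theorem 4.1 applies to $M$.**

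### Conclusion

Let $\mathfrak q$ be a prime minimal over $\operatorname{Ann}_RM$. As before, choose $a\notin\operatorname{Ann}M$ with $a\mathfrak q\subset\operatorname{Ann}M$. By (10), there is $x\in\mathcal A_0$ with $a\notin\mathfrak p_x$, and then $\mathfrak q\subset\mathfrak p_x$. The complete local domain $R/\mathfrak q$ is catenary, and $\dim R/\mathfrak p_x=1$. So Theorem 4.1(b) and (8) give
$$1+\Delta\le\dim R/\mathfrak q=1+\operatorname{ht}(\mathfrak p_x/\mathfrak q)\le1+\dim R_{\mathfrak p_x}\le1+\Delta.$$
Equality holds throughout. Hence $\mathfrak q$ is a minimal prime of $R$, and $\mathcal X_{\mathfrak q}$ is an irreducible component of $\mathcal X$ of dimension $\Delta$.

Let $\mathcal Z$ be the union of these components. By (10), $\mathcal A_0\subset\mathcal A\subset\mathcal Z$. If $\varphi\in\mathcal H$ vanishes on $\mathcal A_0$, then $\varphi M=0$ by (9) and Lemma 5.1. By Theorem 4.1(c), $\varphi$ vanishes on $\mathcal Z$. So $\mathcal Z$ is the Zariski closure of both $\mathcal A_0$ and $\mathcal A$. This proves the theorem at fixed tame level.

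Finally, let $U^p$ vary. Since $\mathcal X$ has finitely many irreducible components, the union of the resulting sets $\mathcal Z$ is closed. By (B), it contains all automorphic points, and the automorphic points unramified at $p$ are dense in it. This proves Theorem 1. ∎

**Remark.** The module $M/\mathfrak mM$ is dual to the $\bar\rho$-eigenspace in the mod $p$ automorphic forms of infinite level at $p$. So Theorem 4.1(a) also shows that this eigenspace has Gelfand–Kirillov dimension at most $dn(n-1)/2$, with no condition on $\bar\rho$ at $p$ or on the ramification of $p$ in $F^+$. This bound does not use (D).

## References

[Al] P. Allen, *Deformations of polarized automorphic Galois representations and adjoint Selmer groups*, Duke Math. J. 165 (2016).

[Am] Y. Amice, *Interpolation $p$-adique*, Bull. Soc. Math. France 92 (1964).

[BC] L. Berger, P. Colmez, *Familles de représentations de de Rham et monodromie $p$-adique*, Astérisque 319 (2008).

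[BHS] C. Breuil, E. Hellmann, B. Schraen, *A local model for the trianguline variety and applications*, Publ. Math. IHÉS 130 (2019).

[Bö] G. Böckle, *On the density of modular points in universal deformation spaces*, Amer. J. Math. 123 (2001).

[Ch] G. Chenevier, *On the infinite fern of Galois representations of unitary type*, Ann. Sci. ÉNS 44 (2011).

[Co] B. Conrad, *Irreducible components of rigid spaces*, Ann. Inst. Fourier 49 (1999).

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge, 1999.

[DLLM] A. Dotto, D. Le, B. V. Le Hung, S. Morra, *A note on finite length for $\mathrm{GL}_2$*, arXiv:2611.20896.

[DPS] G. Dospinescu, V. Paškūnas, B. Schraen, *Infinitesimal characters in arithmetic families*, Selecta Math. 31 (2025).

[Em] M. Emerton, *Completed cohomology and the $p$-adic Langlands program*, Proc. ICM 2014.

[Gi] V. Ginzburg, *The global nilpotent variety is Lagrangian*, Duke Math. J. 109 (2001).

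[GM] F. Gouvêa, B. Mazur, *On the density of modular representations*, in *Computational perspectives on number theory*, AMS, 1998.

[GN] T. Gee, J. Newton, *Patching and the completed homology of locally symmetric spaces*, J. Inst. Math. Jussieu 21 (2022).

[HMS] E. Hellmann, C. Margerin, B. Schraen, *Density of automorphic points in deformation rings of polarized global Galois representations*, arXiv:1811.09116.

[HS] V. Hernandez, B. Schraen, *The infinite fern in higher dimensions*, arXiv:2210.10564.

[Lab] J.-P. Labesse, *Changement de base CM et séries discrètes*, in *On the stabilization of the trace formula*, International Press, 2011.

[Lau] G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. 57 (1988).

[LvO] H. Li, F. van Oystaeyen, *Zariskian filtrations*, Kluwer, 1996.

[Sen] S. Sen, *The analytic variation of $p$-adic Hodge structure*, Ann. of Math. 127 (1988).

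[So1] R. Sorgdrager, *Gelfand–Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\mathrm{GL}_2$ and quaternion units*, arXiv:2602.08856.

[So2] R. Sorgdrager, *Gelfand–Kirillov dimensions and the $p$-adic Langlands program*, PhD thesis, 2026.

[Sp] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976).

[ST] P. Schneider, J. Teitelbaum, *Algebras of $p$-adic distributions and admissible representations*, Invent. Math. 153 (2003).

[Th1] J. Thorne, *On the automorphy of $l$-adic Galois representations with small residual image*, J. Inst. Math. Jussieu 11 (2012).

[Th2] J. Thorne, *On the vanishing of adjoint Bloch–Kato Selmer groups of irreducible automorphic Galois representations*, Pure Appl. Math. Q. 18 (2022); arXiv:2207.04925.
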